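\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Mixing on Staircase Transformations with Stationary Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A25; Secondary 37A40, 28D05}

\begin{abstract}
Barring an explicit divisibility obstruction, a staircase transformation with nonnegative stationary ergodic increments is almost surely mixing as soon as the increments are independent, or have finite mean, or the space has finite measure. In particular every classical staircase whose cut sequence tends to infinity is mixing, in finite or infinite measure, as conjectured by Ryzhikov.
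\end{abstract}

\maketitle

\section{Introduction}

Rank-one transformations are obtained by repeatedly cutting and stacking a single column, and a basic problem about them is to read off mixing from the spacers. Ornstein \cite{Or72} found the first mixing examples by choosing the spacers at random. The best known explicit examples are the staircases, in which the column of height $h_n$ is cut into $r_n$ pieces and piece $j$ receives $j$ spacers. Adams \cite{Ad98} proved them mixing when $r_n\to\infty$ and $r_n^2/h_n\to0$. Creutz and Silva \cite{CS10} and Ryzhikov \cite{Ry11} showed that $r_n\to\infty$ is enough on a finite measure space.

Less is known in infinite measure. Danilenko and Ryzhikov \cite{DR11} treated staircases raised by a layer of extra spacers, assuming $r_n^2/(r_0\cdots r_{n-1})\to0$. Ryzhikov \cite{Ry11} proved mixing for staircases with $r_n/h_n\to0$, posed the case $r_n=h_n$ as a problem, and conjectured that $r_n\to\infty$ always suffices.

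Creutz \cite{Cr21} introduced stochastic staircases, in which piece $j$ receives $b_1+\cdots+b_j$ spacers for random $b_j$. For positive aperiodic increments he proved almost sure mixing under three hypotheses: the $b_j$ are iid, their mean is finite, and the space has finite measure. His proof follows the scheme of \cite{CS04} and \cite{CS10}, alternating between ergodic properties of the transformation and of its spacers. We show that any one of the three hypotheses is sufficient.

\begin{theorem*}[Theorem \ref{T:main}]
Let $b_1,b_2,\ldots$ be a stationary ergodic sequence of nonnegative integers, not almost surely zero, and let $r_n\to\infty$. Almost surely the following holds for all integers $x_n\ge0$. Let $T$ be the rank-one transformation with spacers $x_n+b_1+\cdots+b_j$, and assume at least one of:
\begin{enumerate}
\item[(i)] the $b_j$ are independent;
\item[(ii)] $\mathbb{E}b_1<\infty$;
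\item[(iii)] $T$ acts on a finite measure space.
\end{enumerate}
Then $T$ fails to be mixing if and only if the measure is finite and some prime divides both $b_1$ (almost surely) and $h_n+x_n$ (for all large $n$).
\end{theorem*}

For iid nonnegative aperiodic increments, the only hypothesis left is therefore $r_n\to\infty$, which is necessary. The case $b_j\equiv1$ is Ryzhikov's conjecture (Corollary \ref{C:stair}). The method also gives a statement with no randomness: on a finite measure space, \emph{every} totally ergodic rank-one transformation with $r_n\to\infty$ and strictly increasing spacers of linear growth is mixing (Corollary \ref{C:det}).

The new ingredient is a maximum principle (Proposition \ref{P:align}). A correlation at a large time is an average of correlations one column lower, so a nearly maximal correlation can only be made of nearly maximal ones. Wiener's lemma then shows that such a time carries copies of each column almost exactly onto other copies. This is incompatible with the drift that increasing spacers create. The last step adapts Adams' idea \cite{Ad98} of adding up the drift until it reaches the height of a column, and we use Ryzhikov's term \emph{delay} \cite{Ry11} for one step of the drift. The spectral measures are handled as generalized Riesz products, as in \cite{HMP91} and \cite{Bo93}.

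We do not know whether (i)--(iii) can all be dropped at once. Our spacers are monotone, so the signed increments also considered in \cite{Cr21}, and Ornstein's construction, are not covered. Increments whose law varies with the stage are treated in Theorem \ref{T:array}.

\section{Preliminaries}

\subsection{Dynamical Systems}
A \textbf{transformation} is an invertible ergodic measure-preserving map $T$ of a $\sigma$-finite Lebesgue space $(X,\mu)$. It is \textbf{mixing} when $f\circ T^t\to0$ weakly for all $f\in L^2$, where $f$ is required to have mean zero if $\mu$ is finite. Eigenvalues refer to $L^2$, so there are none when $\mu$ is infinite. For finite $\mu$, $T$ is \textbf{totally ergodic} when no root of unity other than $1$ is an eigenvalue.

\subsection{Spectral Measures}
The \textbf{spectral measure} of $f\in L^2$ is the measure $\sigma$ on $S^1$ with $\int z^t\,d\sigma=\langle f\circ T^t,f\rangle$. A Borel set $A\subseteq S^1\setminus\{1\}$ with $\sigma(A)>0$ is \textbf{rigid} when $z^{t_k}\to1$ in $\sigma$-measure on $A$ for some $t_k\to\infty$.

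Write $\widehat\tau(u)=\int\zeta^{-u}d\tau$. \textbf{Wiener's lemma} says that if a complex measure $\tau$ has no atoms then $L^{-1}\sum_{u<L}|\widehat\tau(u)|\to0$. We record two classical facts; for inequalities like the second see \cite{BK45}.

\begin{lemma}\label{L:atoms}
If $\tau$ is a finite positive measure with $|\widehat\tau(u)|\le B$ for all $u\ge1$, then its atoms have total mass at most $B$.
\end{lemma}
\begin{proof}
Take finitely many atoms carrying all but $\eta$ of the atomic mass. The $u$ with $|\zeta^u-1|<\eta$ at each of these atoms have positive lower density. By Wiener's lemma, for one such $u$ the continuous part has coefficient smaller than $\eta$. Evaluate $\widehat\tau$ there and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{L:BK}
Let $R\in L^2(S^1,dz)$ be a polynomial of degree less than $h$.
\begin{enumerate}
\item[(i)] If $m\le0\le m'$ and $m'-m\ge h$, then $|\langle z^mR,R\rangle|+|\langle z^{m'}R,R\rangle|\le\|R\|^2$.
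\item[(ii)] If $N|m|\ge h$, then $|\langle z^mR,R\rangle|\le(1-N^{-2})\|R\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the first term pairs the coefficients in $[-m,h)$ with those in $[0,h+m)$, and the second pairs $[0,h-m')$ with $[m',h)$. The two source intervals are disjoint, as are the two target intervals, so Cauchy--Schwarz applies. For (ii), choose $|c|=1$ with $c\langle z^mR,R\rangle\ge0$. Then
\[
2\|R\|^2=\|(cz^m)^NR-R\|^2\le N^2\|cz^mR-R\|^2=2N^2\big(\|R\|^2-|\langle z^mR,R\rangle|\big).\qedhere
\]
\end{proof}

\subsection{Dynamical Sequences}
A \textbf{dynamical sequence} is an array of nonnegative integers $s_{n,j}$, $0\le j<r_n$. Throughout, $r_n\ge2$ and $r_n\to\infty$. Its \textbf{increments} are $b_{n,j}=s_{n,j}-s_{n,j-1}$. We omit the stage $n$ when it is clear.

A \textbf{pair} $(i,j)$, with $0\le i\le j<r_n$, lies on the \textbf{diagonal} $j-i$ and has \textbf{delay} $s_j-s_i$. A \textbf{segment} is a set of pairs of the form $\{(i+\ell,j+\ell):0\le\ell<L\}$. A set of pairs is \textbf{increasing} when it is the graph of a strictly increasing function.

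\begin{definition}
A dynamical sequence is \textbf{steady} when it is nondecreasing in $j$ and, for every $\eta>0$, there are $K$ and $R$ such that for all large $n$
\[
1\le s_{n,j}-s_{n,j-K}\le R\quad\text{for all but $\eta r_n$ indices $j$.}
\]
It has \textbf{linear growth} when $s_{n,r_n-1}-s_{n,0}=O(r_n)$. It is \textbf{unrepetitive} when there is $\delta>0$ such that, for large $n$, no increasing set of at least $r_n/4$ pairs, all with $1\le i<j$ and $b_{n,i}=b_{n,j}$, is a union of at most $\delta r_n$ segments.
\end{definition}

For a steady sequence, the increment at a uniformly random index is tight. Also, given $D$ and $\eta$, there is $K$ such that for large $n$ we have $s_j-s_{j-K}>D$ for all but $\eta r_n$ indices.

We often use the one-sided \textbf{maximal inequality}. If $f\ge0$ on an interval of integers, then at most $\beta^{-1}\sum f$ indices $j$ have an average of $f$ over some $[j,j+L)$ exceeding $\beta$. The same holds for averages to the left.

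\section{Rank-One Transformations}

\subsection{Cutting and Stacking}
Let the column $C_0$ be one interval of length $1$. To form $C_{n+1}$, cut the column $C_n$, of height $h_n$, into $r_n$ equal subcolumns, place $s_{n,j}$ \textbf{spacers} above subcolumn $j$, and stack from left to right. Moving up one level defines the \textbf{rank-one transformation} $T$ on $\bigcup C_n$. It is ergodic, and the levels span a dense subspace of $L^2$. Put
\[
\lambda_{n,j}=h_n+s_{n,j},\qquad o_{n,j}=\sum_{i<j}\lambda_{n,i},\qquad H_n=\lambda_{n,0}.
\]
Copy $j$ of $C_n$ begins at height $o_{n,j}$ in $C_{n+1}$, and $h_{n+1}=o_{n,r_n}$. If the measure is finite then $h_{n+1}/(r_nh_n)\to1$.

\begin{definition}
For $t\ge1$, a \textbf{$t$-coincidence} is a pair with $o_{n,j}-o_{n,i}=t$. The spacers are \textbf{dispersed} when the number of $t$-coincidences is $o(r_n)$ uniformly in $t$.
\end{definition}

\begin{lemma}\label{L:basic}
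Let the spacers be nondecreasing in $j$.
\begin{enumerate}
\item[(i)] For every $K$, any $\Delta$ diagonals together contain at most $K\Delta+\#\{j:s_j=s_{j-K}\}$ of the $t$-coincidences.
\item[(ii)] Steady spacers are dispersed if the measure is finite.
\item[(iii)] If $T$ is mixing then the spacers are dispersed.
\item[(iv)] If a root of unity $\xi$ is an eigenvalue, then $\xi^{\lambda_{n,j}}=\xi^{b_{n,j}}=1$ for all but $o(r_n)$ indices $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $(i,j)$ and $(i+u,j+u)$ are $t$-coincidences, then $s_{j+\ell}=s_{i+\ell}$ for $\ell<u$, so $s$ is constant on $[j-1,j+u-1]$. Hence all but $K$ of the coincidences on a diagonal have $s_j=s_{j-K}$. Each $j$ occurs in at most one coincidence.

(ii) A coincidence on diagonal $k$ has $kh_n\le t\le kh_n+\sum_js_{n,j}$. This allows only $o(r_n)$ values of $k$, so (i) applies.

(iii) If there are $cr_n$ coincidences for $t$, then $\mu(T^tA\cap A)\ge c\mu(A)$ for every level $A$ of an earlier column. For a mixing $T$ this cannot happen for infinitely many $n$.

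(iv) Let $\gamma_n$ be the average of a unimodular eigenfunction over the base of $C_n$. Approximation by levels gives $|\gamma_n|\to1$, and $\gamma_n=\gamma_{n+1}r_n^{-1}\sum_j\xi^{o_{n,j}}$. As $\xi^{o_{n,j}}$ has finitely many possible values, it takes a single value for all but $o(r_n)$ indices. Now take first and second differences.
\end{proof}

The rest of this section proves the following criterion.

\begin{theorem}\label{T:crit}
Let $T$ be a rank-one transformation with steady, dispersed spacers, having no root of unity other than $1$ as an eigenvalue. Then $T$ is mixing under any one of these conditions:
\begin{enumerate}
\item[(U)] the spacers are unrepetitive;
\item[(L)] the spacers have linear growth;
\item[(F)] the measure is finite, and there is $p_0$ such that, for large $n$, all but $r_n/100$ indices $j$ satisfy $s_{n,j'}-s_{n,j}\le h_p/200$ whenever $p\ge p_0$ and $j\le j'\le j+1000r_p$.
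\end{enumerate}
\end{theorem}

\subsection{Correlations of Columns}
Assume the hypotheses in the first sentence of the theorem. Let $\sigma$ be the spectral measure of the normalized indicator of the base of some column $C_{n_0}$. It suffices to prove, for each $n_0$, that
\begin{equation}\label{E:goal}
z^t\to0\quad\text{weakly in }L^2(S^1\setminus\{1\},\sigma).
\end{equation}
Note that $\sigma$ gives no mass to roots of unity other than $1$.

For $q\le n$, let $O_{q,n}$ be the set of heights in $C_n$ at which copies of $C_q$ begin. Its points are at least $H_q$ apart. Put
\[
Q_n(z)=|O_{n_0,n}|^{-1/2}\sum_{u\in O_{n_0,n}}z^u,\qquad d\sigma_n=|Q_n|^2\,dz.
\]
Then $\int z^m\,d\sigma_n$ is the proportion of $u\in O_{n_0,n}$ with $u+m\in O_{n_0,n}$, so $\sigma_n\to\sigma$ weak$^*$. Since the spacers are nondecreasing, $j\mapsto o_{n,j}$ is convex, and
\begin{equation}\label{E:convex}
o_{n,j}\le jh_{n+1}/r_n.
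\end{equation}

A \textbf{test function} on an open arc $I\not\ni1$ is a continuous $\varphi\ge0$, compactly supported in $I$, with $\int\varphi\,d\sigma=1$. Given $\varphi$, write
\[
V_n(m)=\int z^m\varphi\,d\sigma_n,\qquad w_n(m)=\max(0,1-|m|/h_n).
\]
Thus $V_n(-m)=\overline{V_n(m)}$. A \textbf{state} is a couple $(n,m)$ with $|m|<h_n$, and $w_n(m)$ is its \textbf{weight}. For $q\le n$ and $u\in O_{q,n}$, the \textbf{offsets} of the state at $u$ are the numbers $y=m+u-u'$ with $u'\in O_{q,n}$ and $|y|<h_q$. There are at most two, and their weights $w_q(y)$ sum to at most $1$.

\begin{lemma}\label{L:descent}
Fix a test function $\varphi$.
\begin{enumerate}
\item[(i)] As $n\to\infty$, uniformly in $0\le D\le h_n$, the part of $\sqrt\varphi\,Q_n$ with frequencies outside $[0,h_n-D)$ has squared norm at most $D/h_n+o(1)$.
\item[(ii)] As $q\to\infty$, uniformly over states $(n,m)$ with $n\ge q$,
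\[
V_n(m)=\frac1{|O_{q,n}|}\sum_{u\in O_{q,n}}\ \sum_{y\text{ an offset at }u}V_q(y)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By uniform approximation we may replace $\sqrt\varphi$ by a trigonometric polynomial $g$ with $\int|g|^2d\sigma=1$. The part of $gQ_{n-1}$ outside $[0,h_{n-1})$ lies within a bounded distance of that interval. It comes only from the first and last copies of $C_{n-2}$, so its norm is $o(1)$. Hence, up to $o(1)$ in norm, $gQ_n$ is a sum of $r_{n-1}$ disjoint blocks, one in each copy of $C_{n-1}$, each of squared norm $(1+o(1))/r_{n-1}$. By \eqref{E:convex}, at most $r_{n-1}D/h_n+1$ blocks meet the top $D$ levels.

(ii) The right side is a linear functional of $\varphi$ of norm at most $2$, so it suffices to treat $\varphi=z^c$. The formula is then exact if we sum over all $u'$. For each $u$, at most two omitted terms are nonzero, those with $h_q\le|y|<h_q+|c|$. For large $q$ each is at most $1/r_{q-1}$.
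\end{proof}

In particular, $V_n(y)=o(1)$ for $|y|\ge h_n$. Now consider a state $(n+1,t)$ with $t>0$ and weight $w$. Set
\[
m(i,j)=t+o_i-o_j,\qquad J=\{j<r_n:o_j\ge t\}.
\]
For $j\in J$, define $i=i(j)<j$ by $o_i\le o_j-t<o_{i+1}$, and put
\[
m=m(i,j)\le0,\qquad m'=m(i+1,j)>0,\qquad Z(j)=V_n(m)+V_n(m').
\]
Then $m'-m\ge h_n$. Lemmas \ref{L:descent} and \ref{L:BK}(i) and inequality \eqref{E:convex} give, as $n\to\infty$,
\begin{equation}\label{E:step}
V_{n+1}(t)=\frac1{r_n}\sum_{j\in J}Z(j)+o(1),\qquad|J|\le wr_n,\qquad|Z(j)|\le1+o(1).
\end{equation}
For $\delta<1/2$, call a pair \textbf{$\delta$-aligned} when $|m(i,j)|\le\delta h_n$. These pairs form an increasing set, and at most one of them has $j\notin J$.

The next lemma is a form of the standard link between cocycle equations and rigidity; compare \cite{SW82} and \cite{HMP91}.

\begin{lemma}\label{L:small}
Suppose that $\sigma$ has no rigid set. Fix $\varphi$, $D$ and $c>0$. Uniformly in $t$, only $o(r_n)$ pairs with $i<j$ have both delay at most $D$ and $|V_n(m(i,j))|>c$.
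\end{lemma}
\begin{proof}
For large $n$, each $j$ occurs in at most two such pairs. By steadiness it is therefore enough to treat one fixed diagonal $k\ge1$. Write $m_j=m(j-k,j)$ and $d_j=s_j-s_{j-k}$, so that $m_{j+1}=m_j-d_j$. Suppose that $r_n^{-1}\sum_j|V_n(m_j)|\ge c'>0$ along a subsequence. Choose unimodular $\epsilon_j$ with $\epsilon_jV_n(m_j)\ge0$.

For $j$ uniformly random, the processes $(\epsilon_{j+\ell},d_{j+\ell})_{\ell\ge0}$ converge in law along a further subsequence. The limit is a stationary process $(\epsilon_\ell,d_\ell)$ on a space $(\Omega,P)$ with shift $\Theta$. By steadiness, $\sum d_\ell=\infty$ almost surely. Define an isometry of $L^2(P\times\varphi\sigma)$ by
\[
UF(\omega,z)=z^{-d_0(\omega)}F(\Theta\omega,z).
\]
Averaging over blocks of $L$ consecutive indices and using Cauchy--Schwarz gives $\|L^{-1}\sum_{\ell<L}U^\ell\epsilon_0\|\ge c'$ for every $L$. By the mean ergodic theorem, $U$ has an invariant vector $F\ne0$, and
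\[
F(\Theta^\ell\omega,z)=z^{d_0+\cdots+d_{\ell-1}}F(\omega,z).
\]
By Poincar\'e recurrence, for almost every $\omega$ the left side returns arbitrarily close to $F(\omega,\cdot)$ in $L^2(\varphi\sigma)$. So for some $\omega$ the set where $\varphi F(\omega,\cdot)\ne0$ is rigid, a contradiction.
\end{proof}

\subsection{The Maximum Principle}
Let $B(I)$ be the least $B\ge0$ such that every test function on $I$ satisfies
\[
|V_n(m)|\le Bw_n(m)+o(1)\quad\text{as }|m|\to\infty,
\]
uniformly over states $(n,m)$. By \eqref{E:step}, $B(I)\le1$. Put $B(z_0)=\inf_{I\ni z_0}B(I)$.

If $\psi$ is a weak limit point of $z^t$ in $L^2(\sigma)$, then $|\int\psi\varphi\,d\sigma|\le B(I)$ for all test functions on $I$. Hence $|\psi|\le B(I)$ almost everywhere on $I$. So \eqref{E:goal} holds if $B(z_0)=0$ whenever $z_0$ is not a root of unity.

With $z_0$ fixed and $B=B(z_0)$, call a state \textbf{$\varepsilon$-strong} when $|V_n(m)|\ge Bw_n(m)-\varepsilon$.

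\begin{proposition}\label{P:align}
Let $z_0$ not be a root of unity and let $B=B(z_0)>0$. Suppose that $B=1$ or that $\sigma$ has no rigid set. For every $\delta\in(0,1/4)$ there is $\varepsilon=\varepsilon(\delta)\in(0,\delta)$ with the following property.

Let $\varphi$ be a test function supported within $\varepsilon$ of $z_0$. Let $(n+1,t)$ be an $\varepsilon$-strong state of weight $w\ge\delta$, with $t$ sufficiently large in terms of $\varphi$ and $\delta$. Then there is a set $\cP$ of at least $(w-\delta)r_n$ pairs, forming at most $\delta r_n$ segments, such that every $(i,j)\in\cP$ satisfies:
\begin{enumerate}
\item[(a)] $(i,j)$ is $\delta$-aligned and $|V_n(m(i,j))|\ge B-\delta$;
\item[(b)] if $i<j$, then $i\ge1$, $b_{n,i}=b_{n,j}$ and $1/\delta\le s_{n,j}-s_{n,i}\le\delta h_n$.
\end{enumerate}
If moreover the spacers have linear growth and $t\ge h_n$, then $r_n\le\delta H_n$.
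\end{proposition}

\begin{proof}
Suppose this fails for some $\delta$. For each $\nu$ there is then a test function $\varphi_\nu$, supported within $1/\nu$ of $z_0$, having counterexamples with $\varepsilon=1/\nu$ and $t$ as large as we please. We omit $\nu$ and the stage $n$ from the notation, and limits refer to $\nu\to\infty$. Choose first a threshold $D\to\infty$ and then $t$, each large in terms of $\varphi_\nu$ and $\nu$, so that:
\begin{itemize}
\item $D=o(h)$, and the errors in Lemma \ref{L:descent} and \eqref{E:step} are $o(1)$;
\item $|V(y)|\le Bw_n(y)+o(1)$ for all $|y|\ge D$;
\item only $o(r)$ pairs have $|m(i,j)|<D$, which is possible as the spacers are dispersed;
\item if $B<1$, only $o(r)$ pairs with $i<j$ have delay less than $D$ and $|V(m(i,j))|>1/\nu$, by Lemma \ref{L:small}.
\end{itemize}
Since the supports shrink to $z_0$, for each fixed $e$ we have
\begin{equation}\label{E:shift}
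V(y+e)=z_0^eV(y)+o(1)\quad\text{uniformly in }y.
\end{equation}
We pass to subsequences freely.

\emph{Step 1: equality in \eqref{E:step}.} For all but $o(r)$ indices $j\in J$ we have $|Z(j)|\le B+o(1)$. As the state is $1/\nu$-strong, it follows that $|J|=(w-o(1))r$. It also follows that, for some unimodular $c$, we have $Z(j)=cB+o(1)$ for all but $o(r)$ indices $j\in J$.

\emph{Step 2: the pairs follow diagonals.} Since $\lambda_{i(j)}\le\lambda_j$, always $i(j+1)\ge i(j)+1$. We claim that equality fails only $o(r)$ times. For this it suffices to show $i(r-1)\le|J|+o(r)$, which is clear if $w\to1$.

Otherwise $w$ tends to a limit in $(0,1)$. The least element of $J$ is $(1-w+o(1))r$, and $o_j\ge(1-w)h_{n+1}$ there. The convex function $x\mapsto o_{xr}/h_{n+1}$, interpolated linearly, fixes $0$ and $1$. It thus comes within $o(1)$ of the identity at an interior point, so it tends to the identity uniformly. Since $o_{i(r-1)}\le wh_{n+1}$, the claim follows.

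Choose $j\in J$ uniformly at random, and put $i=i(j)$ and $d=s_j-s_i$. For each fixed $\ell\ge0$, with probability tending to one, $i(j+\ell)=i+\ell$. The numbers $m,m'$ belonging to $j+\ell$ are then
\begin{equation}\label{E:prog}
m_\ell=m-\ell d+e_\ell,\qquad m'_\ell=m'-\ell d+e_\ell+A_\ell,
\end{equation}
where
\[
A_\ell=s_{i+\ell}-s_i,\qquad e_\ell=\sum_{u<\ell}\big(A_u-(s_{j+u}-s_j)\big).
\]
The map $j\mapsto i(j)$ is injective and $|J|\ge\delta r/2$, so these corrections are tight by steadiness.

By Step 1, one of $m_\ell,m'_\ell$ lies in $(-h,h)$ for each fixed $\ell$, with probability tending to one. If $d\ge\eta h$, this can hold for at most $4/\eta+4$ values of $\ell$. So $d/h\to0$ in probability.

\emph{Step 3: passage to the limit.} Along a subsequence the following converge in joint law: the increments $b_{i+\ell}$ and $b_{j+\ell}$, the values $Z(j+\ell)$, the quantities $|m|/h$, $m'/h$, $d/h$, $d$, $j-i$ in $[0,\infty]$, and the indicators of the exceptional events above. By Skorokhod's theorem we may couple the choices of $j$ so that they converge almost surely. We may also assume that $c$ converges.

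The limit process $(\beta_\ell,\beta'_\ell)=\lim(b_{i+\ell},b_{j+\ell})$ is stationary and integer-valued. By steadiness, almost surely neither coordinate vanishes identically. By the ergodic theorem, almost surely every finite word occurring in the process occurs with positive frequency.

Fix a typical sample. From now on $e_\ell$ and $A_\ell$ denote their limits. Put $\theta=\lim|m|/h$ and $\theta'=\lim m'/h$. Then $\theta+\theta'\ge1$, while Step 1 gives $(1-\theta)_++(1-\theta')_+\ge1$. So either $\theta\theta'=0$, or both are positive with sum $1$. In each case
\[
|V(m)|\to B(1-\theta)_+,\qquad|V(m')|\to B(1-\theta')_+.
\]
If $\theta'=0$ and $i+1=j$ eventually, then the pair $(j,j)$ satisfies (a), and (b) is vacuous. We set this case aside. In all other cases, one of the pairs $(i,j)$ and $(i+1,j)$ lies off the diagonal $0$ and has $|V|$ bounded below. Hence $d\ge D$ eventually if $B<1$.

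\emph{Step 4: atoms.} Let $\tau,\tau_1,\tau_2$ be subsequential weak$^*$ limits of the images under $z\mapsto z^d$ of
\[
\varphi\sigma_n,\qquad z^m\varphi\sigma_n,\qquad z^{m'}\varphi\sigma_n.
\]
We have $|\widehat\tau(u)|\le B$ for $u\ge1$: this is trivial if $B=1$, and follows from $d\ge D$ otherwise. By Lemma \ref{L:atoms},
\begin{equation}\label{E:mass}
\sum_\zeta\tau\{\zeta\}\le B.
\end{equation}

Fix $\zeta\in S^1$ and $L$, and put
\[
R(z)=\frac1L\sum_{\ell<L}(z^d/\zeta)^\ell\,\sqrt{\varphi(z)}\,Q_n(z).
\]
Since $Ld=o(h)$, Lemma \ref{L:descent}(i) shows that $R$ is within $o(1)$ of a polynomial of degree less than $h$. Apply Lemma \ref{L:BK}, take the limit in $\nu$, and then let $L\to\infty$. This gives
\begin{equation}\label{E:two}
|\tau_1\{\zeta\}|+|\tau_2\{\zeta\}|\le\tau\{\zeta\}.
\end{equation}
If $\theta,\theta'>0$, it also gives, for any integer $N>1/\min(\theta,\theta')$,
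\begin{equation}\label{E:one}
|\tau_1\{\zeta\}|,\ |\tau_2\{\zeta\}|\le(1-N^{-2})\tau\{\zeta\}.
\end{equation}

By Step 1, \eqref{E:shift} and \eqref{E:prog},
\[
cB=z_0^{e_\ell}\widehat{\tau_1}(\ell)+z_0^{e_\ell+A_\ell}\widehat{\tau_2}(\ell)\qquad(\ell\ge0).
\]
Average over $\ell<L$ and discard the continuous parts by Wiener's lemma. As $L\to\infty$,
\[
B\le\sum_\zeta\Big(|\tau_1\{\zeta\}|\,|F^L_1(\zeta)|+|\tau_2\{\zeta\}|\,|F^L_2(\zeta)|\Big)+o(1),
\]
where $F^L_1(\zeta)$ and $F^L_2(\zeta)$ are the averages of $z_0^{e_\ell}\zeta^{-\ell}$ and $z_0^{e_\ell+A_\ell}\zeta^{-\ell}$ over $\ell<L$. Compare with \eqref{E:mass} and \eqref{E:two}. We find an atom $\zeta$ of $\tau$ at which \eqref{E:two} is an equality, and at which $|F^L_a(\zeta)|\to1$ whenever $\tau_a\{\zeta\}\ne0$. When $|F_a^L(\zeta)|\to1$, the ratio of consecutive terms in that average tends to $1$ in density.

\emph{Step 5: alignment.} Suppose that $\theta,\theta'>0$. By \eqref{E:one}, both $\tau_a\{\zeta\}$ are nonzero. Dividing the two ratios shows that $z_0^{\beta_\ell}\to1$ in density. As $z_0$ is not a root of unity, the frequency property in Step 3 forces $\beta\equiv0$. This is false, so $\theta\theta'=0$.

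If $\theta=0$, then $V(m'+ud)\to0$ for every integer $u$, so $\tau_2=0$. Thus $|F^L_1(\zeta)|\to1$. The second difference of $e_\ell$ is $\beta_\ell-\beta'_\ell$, and the same reasoning gives $\beta_\ell=\beta'_\ell$ for all $\ell$.

Moreover $d\to\infty$ in this case. Otherwise the delays $d_\ell=s_{j+\ell}-s_{i+\ell}$ have finite limits. Since $V(m_\ell)\to cB$ for every $\ell$, \eqref{E:shift} forces $z_0^{d_\ell}=1$ in the limit, so $d_\ell=0$. This contradicts $d_\ell\ge\beta'_\ell$.

If $\theta'=0$, the same argument applies to the pair $(i+1,j)$, with $\tau_1=0$ and $\beta_{\ell+1}=\beta'_\ell$.

So, with probability tending to one, $j$ belongs to a pair satisfying (a) and (b) with any prescribed tolerance. Since $d=o(h)$, the pair for $j+1$ lies on the same diagonal. We obtain a set $\cP$ of $(w-o(1))r$ pairs in $o(r)$ segments, with $|m(i,j)|=o(h)$, whose delays tend to infinity off the diagonal $0$.

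\emph{Step 6: linear growth.} It remains to exclude $r>\delta H$ when $t\ge h$ and the growth is linear. As $t\ge h$, the set $\cP$ misses the diagonal $0$. Its delays tend to infinity, so by tightness $k=j-i\to\infty$ for all but $o(r)$ of its pairs.

Put $\eta=\delta/10$. Choose $K$ so that all but $\eta r/4$ indices satisfy $s_u>s_{u-K}$. By the maximal inequality, all but $\eta r$ indices $j$ have $s_j-s_{j-k}\ge k/(4K)$ for every $2K\le k\le j$. Also $\lambda_i\ge\eta r/(2K)$ for $i\ge\eta r$, while all $\lambda_j\le H+O(r)=O(r)$.

Discard the $2\eta r+o(r)$ pairs excluded by these conditions. The others have $t/2\le o_j-o_i\le2t$, so their diagonals $k$ lie within a bounded factor of $t/r$. Along diagonal $k$ the numbers $m(i,j)$ are nonincreasing, and they drop by at least $k/(4K)$ after each remaining pair. That diagonal thus carries at most $1+o(h)/k$ of them. There are $o(r)$ occupied diagonals, and the sum of $1/k$ over them is bounded. So only $o(r)+o(h)=o(r)$ pairs remain, contradicting $w\ge\delta$.
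\end{proof}

\subsection{Proof of the Criterion}

\begin{lemma}\label{L:select}
Suppose that \eqref{E:goal} fails. Then there is $z_0$ as in Proposition \ref{P:align} with the following property. For every small $\delta>0$ and every arc $I\ni z_0$, there are a test function on $I$ and a sequence of states $(n+1,t)$, with $t\to\infty$ and weights at least $1/3$, admitting sets $\cP$ as in that proposition whose least delay tends to infinity.
\end{lemma}
\begin{proof}
We first choose $z_0$ so that for every $\varepsilon'>0$ some test function, supported as near to $z_0$ as we like, has $\varepsilon'$-strong states $(N,t)$ of weight at least $1/3$ with $t\to\infty$.

Suppose that $\sigma$ has a rigid set $A$, with sequence $t_k$. Choose $z_0$ in the support of $\sigma|_A$, not a root of unity. For any arc $I\ni z_0$, take $\varphi$ close in $L^1(\sigma)$ to the normalized indicator of $A\cap I$. Then $|\int z^{t_k}\varphi\,d\sigma|$ is eventually close to $1$. So $B=1$, and the states $(N,t_k)$ with $N$ large are as required.

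Suppose that there is no rigid set. Choose any $z_0$, not a root of unity, with $B=B(z_0)>0$. Take $\eta$ small and $I\ni z_0$ with $B(I)\le B+\eta$. Since $B(I)>B-\eta$, there are $\varphi$, $c>0$ and states with $t\to\infty$ and $|V_{n+1}(t)|\ge(B-\eta)w+c$. By \eqref{E:step} and dispersion, there are indices $j$ with $|m|,m'\to\infty$ and $|Z(j)|\ge B-\eta$. The heavier of $(n,|m|)$ and $(n,m')$ is then eventually $3\eta$-strong, with weight at least $1/3$.

Next we arrange that $t>h_{N-1}/2$. If this fails, define $n\le N-2$ by $h_n/2<t\le h_{n+1}/2$. Lemma \ref{L:descent}(ii) gives $V_N(t)=V_{n+2}(t)+o(1)$, because the offsets with $u'\ne u$ have weight $o(1)$. So $(n+2,t)$ is $2\varepsilon'$-strong. Given $\varepsilon<1/4$, take $2\varepsilon'\le\varepsilon(\varepsilon)$ and apply Proposition \ref{P:align} to this state. Since $t\le h_{n+1}/2$, only pairs on the diagonal $0$ can be aligned. Hence $|V_{n+1}(t)|\ge B-\varepsilon$, and $(n+1,t)$ is $\varepsilon$-strong with weight at least $1/2$.

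Now apply the proposition to the resulting states with tolerance $\delta/2$. As $t>h_n/2$, all pairs of $\cP$ have $i<j$. It suffices to show that for each $D$ only $o(r_n)$ of them have delay less than $D$, since these can be discarded. If there is no rigid set, this is Lemma \ref{L:small}.

In the rigid case the states $(n+1,t_k)$ do not depend on $\varphi$. We may therefore apply the proposition to the same states with another test function and any smaller tolerance $\delta'$. This yields $(w-\delta')r_n$ aligned pairs with delay at least $1/\delta'$. There are at most $wr_n+1$ aligned pairs in all, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}]
Suppose that \eqref{E:goal} fails and take $z_0$ from Lemma \ref{L:select}. For small $\delta$ the sets $\cP$ contradict (U) directly. So assume (L) or (F).

\emph{Constants.} Under (L), the maximal inequality gives $C$ such that all but $r_n/100$ indices $j$ satisfy $s_{j'}-s_j\le C(j'-j)$ for all $j'>j$. Fix $\delta_0\le1/100$ small in terms of $C$ and the constant of linear growth, and call a stage $p$ \textbf{regular} when $r_p\le\delta_0H_p$. Under (F), put $\delta_0=1/100$ and call every stage regular.

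In both cases $h_{p+1}\le2r_pH_p$ for large regular $p$. Also, all but $r_n/100$ indices $j$ satisfy
\begin{equation}\label{E:calm}
s_{n,j'}-s_{n,j}\le H_p/200\quad\text{for all large regular $p$ and all }j\le j'\le j+1000r_p.
\end{equation}
Put $\varepsilon_0=\varepsilon(\delta_0)$, and choose $\delta$ with $\delta^{1/4}\le\min(\varepsilon_0,B/1000)$. Apply Lemma \ref{L:select} on an arc $I$ within $\varepsilon_0$ of $z_0$ having $B(I)\le B+\delta$. The test function is now fixed, and limits are taken along the sequence of states.

\emph{A long run.} Since $|\cP|\ge(1/3-\delta)r_n$, we can choose $(i,j)\in\cP$, of delay $d\to\infty$, such that:
\begin{itemize}
\item $j\le0.95r_n$, and both $i$ and $j$ satisfy \eqref{E:calm};
\item in every interval $[j,j+L)\subseteq J$, a proportion at least $1-\sqrt\delta$ of the indices are second entries of pairs of $\cP$;
\item for some $L_0\to\infty$, both $s_{i+\ell}-s_i$ and $s_{j+\ell}-s_j$ are at most $d/2$ for $\ell\le L_0$.
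\end{itemize}
The second condition excludes about $\sqrt\delta\,r_n$ pairs, by the maximal inequality. The third excludes $o(r_n)$, by tightness.

Let $q$ be least with $H_q\ge100d$, and put $p=q-1$ and $N=\lceil h_q/(10d)\rceil$. Then $q\to\infty$ and $H_p<100d$. Also $q\le n$, because $d\le\delta h_n$. Along a subsequence, one of three cases holds. In each we choose a length $L\to\infty$ and a stage $a$.
\begin{enumerate}
\item[(A)] $N$ is bounded. Let $a=q+1$, and let $L\le L_0$ be a multiple of $2N$ growing slowly.
\item[(B)] $N\to\infty$ and $p$ is regular. Let $a=q+1$ and $L=2N$.
\item[(C)] $N\to\infty$ and $p$ is not regular. Let $a=q$, and let $L\le L_0$ grow slowly.
\end{enumerate}
In case (B) we have $N\le1+10h_{p+1}/H_p\le21r_p$. Since $d>H_p/200$, condition \eqref{E:calm} at $i$ gives $r_n>j-i>1000r_p$. So $L<r_n/20$, and \eqref{E:calm} bounds both $s_{i+\ell}-s_i$ and $s_{j+\ell}-s_j$ by $d/2$ for $\ell\le L$.

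In every case, therefore, $j+L<r_n$ and $Ld=o(h_a)$. The numbers $m_\ell=m(i+\ell,j+\ell)$ satisfy
\begin{equation}\label{E:drift}
d/2\le m_\ell-m_{\ell+1}\le3d/2\qquad(\ell<L).
\end{equation}

In cases (A) and (B) it follows that $h_q/20\le m_\ell-m_{\ell+N}\le H_q/5$ whenever $\ell+N<L$. The points of $O_{q,n}$ are $H_q$ apart, so
\begin{equation}\label{E:apart}
\text{for no $v$ are both $v+m_\ell$ and $v+m_{\ell+N}$ within $h_q/50$ of $O_{q,n}$.}
\end{equation}

Suppose that $q=n$ in case (A) or (B). For $\ell<2N$ we have $|m_\ell|<H_n/2$, so the only pair with second entry $j+\ell$ that can be aligned is $(i+\ell,j+\ell)$. Hence $|m_\ell|\le\delta h_n$ for more than half of these $\ell$. This contradicts \eqref{E:apart} with $v=0$. We may thus assume $a\le n$.

\emph{Descent.} Now $Ld=o(h_n)$. So, as above, $(i+\ell,j+\ell)\in\cP$ for a proportion $1-\sqrt\delta$ of the $\ell<L$. The average of $|V_n(m_\ell)|$ is therefore at least $B-2\sqrt\delta$.

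Choose $\ell<L$ and $u\in O_{a,n}$ uniformly at random, and let $y$ run over the offsets of $(n,m_\ell)$ at $u$. By Lemma \ref{L:descent}(ii),
\[
\mathbb{E}\sum_y|V_a(y)|\ge B-2\sqrt\delta-o(1).
\]
By \eqref{E:drift} and $Ld=o(h_a)$, for each $u$ at most $401$ values of $\ell$ produce an offset with $|y|\le100d$. So with probability $1-o(1)$ all offsets have $|y|>100d>h_p$, and then $|V_a(y)|\le Bw_a(y)+\delta+o(1)$. Write
\[
B-\sum_y|V_a(y)|=B\Big(1-\sum_yw_a(y)\Big)+\sum_y\big(Bw_a(y)-|V_a(y)|\big).
\]
Each term on the right is then at least $-\delta-o(1)$. By Markov's inequality, with probability at least $0.99$ every term is at most $\delta^{1/4}$ and all offsets exceed $100d$ in absolute value. On this event the weights $w_a(y)$ sum to at least $0.99$, and every state $(a,|y|)$ is $\varepsilon_0$-strong.

In case (C), one of these states has weight at least $\delta_0$ and $|y|>h_p$. The last assertion of Proposition \ref{P:align} gives $r_p\le\delta_0H_p$. So $p$ is regular, a contradiction.

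In cases (A) and (B), the proposition gives at least $(w_a(y)-\delta_0)r_q$ pairs at stage $q$ that are $\delta_0$-aligned for $|y|$. Each yields a point $v\in O_{q,n}$, in the copy of $C_a$ beginning at $u$, with $v+m_\ell$ within $\delta_0h_q$ of $O_{q,n}$. For $y<0$ the roles of the two entries are exchanged. Distinct pairs, whether for the same offset or not, yield distinct $v$. So this happens for a proportion at least $0.99\cdot0.97$ of all $(\ell,v)$. By \eqref{E:apart} the proportion is at most $1/2$, and this contradiction completes the proof.
\end{proof}

\section{Stochastic Staircase Transformations}

We extend the definition in \cite{Cr21} from iid to stationary increments.

\begin{definition}
Let $b_1,b_2,\ldots$ be a stationary ergodic sequence of nonnegative integers, not almost surely zero, on a space $(\Omega,P)$ with shift $\Theta$. Put $a_0=0$ and $a_j=b_1+\cdots+b_j$. The \textbf{stochastic staircase transformation} with \textbf{cut sequence} $r_n\to\infty$ and \textbf{padding} $x_n\ge0$ is the rank-one transformation with spacers $s_{n,j}=x_n+a_j$.
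\end{definition}

Here $H_n=h_n+x_n$, and $(i,j)$ is a $t$-coincidence exactly when
\begin{equation}\label{E:coin}
(j-i)H+a_i+\cdots+a_{j-1}=t
\end{equation}
with $H=H_n$. Note that $H_n\to\infty$.

\section{Properties of Stochastically Generated Sequences}

\subsection{Stationary Increments}

\begin{lemma}\label{L:mean}
Almost surely the spacers are steady for every cut sequence and padding. If $\mathbb{E}b_1<\infty$, they also have linear growth and are dispersed.
\end{lemma}
\begin{proof}
By ergodicity, $P(1\le a_K\le R)$ is close to $1$ for suitable $K$ and $R$. So steadiness follows from the ergodic theorem, as does linear growth when $c=\mathbb{E}b_1<\infty$.

Call $j$ \emph{typical} for $(\eta,L)$ if $|a_{j+\ell}-a_j-c\ell|\le\eta\ell$ for all $\ell\ge L$. Almost surely, for each rational $\eta>0$, the density of atypical indices tends to zero as $L\to\infty$. Suppose that for infinitely many $n$ some $t$ has $\varepsilon r_n$ coincidences. Choose $\eta$ small in terms of $\varepsilon$ and $c$. Then choose $L$ so that the atypical indices have density less than $\varepsilon/5$, and finally choose $\Lambda$ large.

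For large $n$, at least $\varepsilon r_n/2$ coincidences have both entries typical. Some interval of length $\Lambda$ contains the sum of the entries for at least $\varepsilon\Lambda/5$ of these. Let $(i,j)$ be the first of them. The others are $(i+u,j+v)$ with $1\le v\le u<\Lambda$, and $o_{j+v}-o_j=o_{i+u}-o_i$ gives
\begin{equation}\label{E:curve}
v\lambda_j-u\lambda_i=\sum_{\ell<u}(a_{i+\ell}-a_i)-\sum_{\ell<v}(a_{j+\ell}-a_j)=\frac c2(u^2-v^2)+O(\eta\Lambda^2),
\end{equation}
with an absolute implied constant. The right side is bounded independently of $n$, while $\lambda_j\to\infty$. Eliminating $\lambda_i$ between two such equations shows that, for large $n$, the ratio $\alpha=v/u$ is the same for all of them. The values of $u$ are distinct multiples of its denominator, which is therefore at most $6/\varepsilon$.

If $\alpha=1$, then $a$ is constant on $[j,j+u)$ for some $u>L$, contradicting typicality. Otherwise $1-\alpha^2\ge\varepsilon/6$. Take two values of $u$, both at least $\varepsilon\Lambda/20$ and differing by at least that much. Divide \eqref{E:curve} by $u$ for each and subtract. This gives $c\varepsilon^2\Lambda=O(\eta\Lambda/\varepsilon)$, which is false for small $\eta$.
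\end{proof}

\begin{lemma}\label{L:finite}
Fix the cut sequence. Almost surely, condition \emph{(F)} holds for every padding that gives a finite measure space.
\end{lemma}
\begin{proof}
Put $\Pi_p=r_0\cdots r_{p-1}\le h_p$. The spacers added at stage $p$ have measure at least $a_{\lfloor r_p/2\rfloor}/(2\Pi_p)$. So finite measure implies the event $G=\{a_{\lfloor r_p/2\rfloor}/\Pi_p\to0\}$. Since $a_k\le b_1+a_k\circ\Theta$, we have $\Theta^{-1}G\subseteq G$. Thus $P(G)$ is $0$ or $1$, and we may assume that it is $1$.

Let $E$ be the event that $a_{\lfloor r_p/2\rfloor}>10^{-6}\Pi_p$ for some $p\ge p_0$. Then $P(E)\to0$ as $p_0\to\infty$. Let $E'$ be the event that $a_{1000r_p}>\Pi_p/200$ for some $p\ge p_0$.

On $E'$, take such a $p$ and put $y=\lfloor r_p/4\rfloor\ge r_p/5$. For some $0\le k<5000$ we have $a_{(k+1)y}-a_{ky}>10^{-6}\Pi_p$. Then $\Theta^x\omega\in E$ for all $x\ge0$ with $(k-1)y\le x\le ky$. So some ergodic average of the indicator of $E$ is at least $1/5000$. The maximal ergodic theorem gives $P(E')\le5000P(E)$, which is less than $1/100$ for large $p_0$. The ergodic theorem applied to $E'$ now gives (F).
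\end{proof}

\subsection{Independent Increments}
We use the Kolmogorov--Rogozin inequality \cite{Ro61} in the following form. If $k$ independent integer-valued variables have all atoms of mass at most $\rho<1$, then all atoms of their sum have mass $O((k(1-\rho))^{-1/2})$.

\begin{lemma}\label{L:iid}
Let $\mathcal L$ be a tight family of laws on the nonnegative integers, all of whose atoms have mass at most $\rho<1$. There is $\delta>0$ such that for every $\eta>0$ there are $K,R,H_*,C,c>0$ with the following property. If the $b_j$ are iid with a law in $\mathcal L$, then for each $r$, outside an event of probability $Ce^{-cr}$:
\begin{enumerate}
\item[(i)] $1\le a_j-a_{j-K}\le R$ for all but $\eta r$ indices $j<r$;
\item[(ii)] no increasing set of at least $r/4$ pairs with $1\le i<j<r$ and $b_i=b_j$ is a union of at most $\delta r$ segments;
\item[(iii)] for all $H\ge H_*$ and all $t\ge1$, equation \eqref{E:coin} has at most $5\eta r$ solutions with $i<j<r$.
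\end{enumerate}
\end{lemma}
\begin{proof}
Choose $K$ so large that $\rho^K\le\eta/4$ and that $Y=\sum_{u<K}ub_u$ has all atoms of mass at most $\eta$. By tightness, choose $R$ and $H_*$ with $P(a_K>R)\le\eta/4$ and $P(Y\ge H_*)\le\eta$. Then (i) follows from Hoeffding's inequality on each residue class modulo $K$.

For (ii), an increasing union of at most $\delta r$ segments is determined by three subsets of $[0,r)$ of size at most $\delta r$. So there are at most $\exp(O(\delta\log(1/\delta))r)$ candidates. Revealing the $b_j$ in order shows that each candidate satisfies its equalities with probability at most $\rho^{r/4}$. Take $\delta$ small.

For (iii), first fix $t$ and $H$. Call $j$ a \emph{hit} if \eqref{E:coin} holds for some $i\le j-K$. Given $b_1,\ldots,b_{j-K}$, the number $o_j$ is a known quantity plus a copy of $Y$. The competing numbers $o_i+t$ are known and at least $H$ apart. So $j$ is a hit with conditional probability at most $2\eta$. By Azuma's inequality on each residue class modulo $K$, having more than $3\eta r$ hits is exponentially unlikely.

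To treat all $t$ and $H$ at once, let $(i_1,j_1)$ be the first solution and let $(i_2,j_2)$ be the first on a different diagonal, if there is one. For each of the at most $r^4$ choices of these indices, the two equations determine $t$ and $H$ as functions of $b_1,\ldots,b_{j_2}$. The preceding estimate therefore applies to the hits with $j\ge j_2+K$. Apart from at most $K$, all other solutions lie on the diagonal $j_1-i_1$ or on diagonals less than $K$. By (i) and Lemma \ref{L:basic}(i), there are at most $K^2+\eta r$ of those.
\end{proof}

\section{Mixing on Stochastic Staircase Transformations}

\begin{theorem}\label{T:main}
Fix a stationary ergodic sequence $b_j$ as above and a cut sequence $r_n\to\infty$. Almost surely the following holds for every padding. Suppose that the $b_j$ are independent, or that $\mathbb{E}b_1<\infty$, or that the measure is finite. Then the stochastic staircase transformation $T$ fails to be mixing if and only if the measure is finite and some prime divides both $b_1$ (almost surely) and $h_n+x_n$ (for all large $n$).

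Under either of the first two hypotheses, the exceptional null set can be chosen independently of the cut sequence.
\end{theorem}
\begin{proof}
The spacers are steady by Lemma \ref{L:mean}. If the mean is finite, the same lemma gives dispersion and (L). This includes constant increments. If the increments are independent and nonconstant, Lemma \ref{L:iid} and the Borel--Cantelli lemma over $r$ give dispersion and (U). If the measure is finite, Lemmas \ref{L:basic}(ii) and \ref{L:finite} give dispersion and (F).

By Theorem \ref{T:crit}, $T$ is mixing unless some root of unity other than $1$ is an eigenvalue. In that event the measure is finite, and by taking a power we may assume that the eigenvalue $\xi$ has prime order. Lemma \ref{L:basic}(iv) and the ergodic theorem give $\xi^{b_1}=1$ almost surely. The same lemma then gives $\xi^{H_n}=1$ for large $n$.

Conversely, suppose that a prime has the stated divisibility properties, and let $\xi$ have that order. Then $\xi^{o_{n,j}}=1$ for all $j$ and all large $n$. Assigning the value $\xi^k$ to level $k$ of these columns defines a bounded eigenfunction. So $T$ is not mixing if the measure is finite.
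\end{proof}

The law of the increments may also vary with the stage.

\begin{theorem}\label{T:array}
For each $n$, let $b_{n,1},b_{n,2},\ldots$ be iid nonnegative integers, with arbitrary dependence between different $n$. Assume that:
\begin{enumerate}
\item[(i)] the laws are tight and all their atoms have mass at most some $\rho<1$;
\item[(ii)] for each prime $\pi$, $\liminf_nP(\pi\nmid b_{n,1})>0$;
\item[(iii)] $\sum_ne^{-cr_n}<\infty$ for every $c>0$.
\end{enumerate}
Then almost surely, for every padding, the transformation with spacers $x_n+b_{n,1}+\cdots+b_{n,j}$ is mixing, whether its measure is finite or infinite.
\end{theorem}
\begin{proof}
By Lemma \ref{L:iid} and the Borel--Cantelli lemma over $n$, the spacers are steady, dispersed and unrepetitive. By Hoeffding's inequality, for each prime the proportion of increments not divisible by it is eventually bounded below. Lemma \ref{L:basic}(iv) then excludes eigenvalues of prime order, and Theorem \ref{T:crit} applies.
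\end{proof}

\begin{remark}
The second mixing theorem of \cite{Cr21} (in the arXiv version dated 2020) is stated for aperiodic laws that vary with $n$, without a uniformity condition such as (ii). Some such condition is needed. Take $r_n=2n+2$, and let $b_{n,j}$ equal $1$ with probability $2^{-n-1}$ and $2$ otherwise, with no padding. The measure is finite. Almost surely all late spacers and heights are even, so $-1$ is an eigenvalue.

Condition (iii) is also sharp for independent rows having a common law with an atom at $0$. If it fails, then infinitely many rows contain a run of zeros of length proportional to $r_n$, and the spacers are not dispersed.
\end{remark}

\section{Examples of Mixing Transformations}

\subsection{Classical and High Staircases}
Taking $b_j\equiv1$ in Theorem \ref{T:main} proves the conjecture of \cite{Ry11}, including the case $r_n=h_n$. It also removes the growth condition from the mixing theorem of \cite{DR11}.

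\begin{corollary}\label{C:stair}
For all $r_n\to\infty$ and all $x_n\ge0$, the rank-one transformation with spacers $s_{n,j}=x_n+j$ is mixing, whether its measure is finite or infinite.
\end{corollary}

\subsection{Increasing Spacers of Linear Growth}

\begin{corollary}\label{C:det}
Let $T$ be a rank-one transformation with $r_n\to\infty$ whose spacers are strictly increasing in $j$ and satisfy $s_{n,r_n-1}-s_{n,0}=O(r_n)$. If the measure is finite, then $T$ is mixing if and only if it is totally ergodic. If the measure is infinite, then $T$ is mixing if and only if the spacers are dispersed.
\end{corollary}
\begin{proof}
The spacers are steady, with $K=1$, by Markov's inequality. Apply Theorem \ref{T:crit} and Lemma \ref{L:basic}(ii) and (iii).
\end{proof}

For example, let $s_{n,j}$ be the $j$th element of any set of integers of lower density greater than $1/2$, such as the squarefree numbers. A positive proportion of the increments equal $1$, so Lemma \ref{L:basic}(iv) gives total ergodicity. The transformation is therefore mixing for every cut sequence $r_n\to\infty$ that gives a finite measure space.

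\end{document}
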